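# BRST cohomology and all-order deformations of bosonic D-strings and 2d sigma models with Lie algebroid gauge symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the local BRST cohomology, with antifields and at all ghost numbers, of two dimensional sigma models coupled to world-sheet gravity and gauged along an isotropic, involutive subbundle of $TM\oplus T^*M$. The gauge algebra may be nonabelian or have structure functions. The cohomology splits into nine parts, each given by a complex of target space tensors. We then classify the consistent deformations to all orders, with no bound on the number of derivatives. Up to equivalence they correspond one-to-one to deformations of a single subbundle together with two null, chiral background charges. This applies in particular to bosonic D-strings, whose deformations had been classified only at first order. For the flat D-string we determine exactly which of the known first order Lorentz gaugings extend to all orders.

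## 1 Introduction

The effective action of a D-string contains a world-sheet gauge field besides the embedding coordinates. Brandt, Gomis and Simón [1] treated such actions as Weyl invariant sigma models coupled to abelian gauge fields and computed their local BRST cohomology $H(s|d)$. This extended the analysis of ungauged models by Brandt, Troost and Van Proeyen [2]. A supersymmetric version, again with abelian gauge fields, followed in [3].

The deformations found in [1] lead out of the abelian class, to models whose cohomology was not computed. They were also classified only at first order, and just the standard nonabelian gaugings were shown to survive at higher orders. For ungauged models, the deformations by a null background charge had been integrated in [4].

Many more general gauge theories are known in two dimensions. Poisson sigma models [5] arise by deforming pure BF theory [6], and their local cohomology is given by [7]. Dirac sigma models and their master actions were constructed in [8]. General gaugings with propagating fields were obtained in [9], and Ševera and Strobl [10] described them by a "transverse generalized metric". The constructions in [9] start from an ansatz for the action. To our knowledge, the cohomology of these models coupled to gravity has not been computed, and it was not known whether they exhaust the deformations of the models of [1].

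We answer both questions. The cohomology is given in (4.2). Section 5 shows that, once null background charges are included, there are no other deformations at any order. Throughout we assume constant rank. Among the models of [1] this covers the regular ones defined in appendix A, including the Born–Infeld D-string with one gauge field. About the singular ones we say nothing new.

We use the Hamiltonian form of the local cohomology [11], together with the trivial pairs and conformal weights of [2, 12]. The step beyond first order rests on a small space of functionals which carries the whole cohomology and is closed under the antibracket. Its bracket is a classical version of that of Lian and Zuckerman, whose relation to Courant algebroids was studied by Zeitlin [13].

Section 2 defines the models. Section 3 reduces the cohomological problem and section 4 states its solution. Section 5 classifies the deformations. Sections 6 and 7 discuss the low ghost numbers and two examples, and section 8 concludes. Two appendices contain the relation to [1] and the last part of the proof of the classification.

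## 2 The cohomological problem

### Backgrounds

Let $M$ be a connected manifold with $H^1(M,\mathbb R)=0$, and let $E$ be an exact Courant algebroid over $M$. Locally $E=TM\oplus T^*M$, with $\rho(v+\theta)=v$ and
$$\langle v+\theta,v'+\theta'\rangle=\theta(v')+\theta'(v),\qquad [v+\theta,v'+\theta']=[v,v']+\mathcal L_v\theta'-\iota_{v'}d\theta .$$
Patches are glued by closed 2-forms, which allows for a Wess–Zumino term. The operator $\mathcal L_e=[e,\cdot\,]$ is a derivation of the pairing and of the bracket, and $[e,e']+[e',e]=d\langle e,e'\rangle$.

A *background* is a subbundle $W_+\subset E$ such that, with $W_-=W_+^\perp$,
$$K=W_+\cap W_-\ \text{ has constant rank } r,\qquad [\Gamma(K),\Gamma(W_+)]\subset\Gamma(W_+). \tag{2.1}$$
This is the definition of [10] without its conditions on signature and on the rank of $W_+$. It implies that $K$ also preserves $W_-$. Hence $K$ is isotropic and involutive, and therefore a Lie algebroid. We assume $W_\pm\neq K$, so that fields of both chiralities propagate.

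Choose complements $W_\pm=K\oplus V_\pm$ and an isotropic complement $K'$ of $K$ in $(V_+\oplus V_-)^\perp$. We use local frames $e_A=(k_a,e_\alpha,e_{\dot\alpha},k^a)$ of $K,V_+,V_-,K'$ with constant $\eta_{AB}=\langle e_A,e_B\rangle$ and $\langle k_a,k^b\rangle=\delta_a^b$. Indices are raised with $\eta$. The functions $f_{ABC}=\langle[e_A,e_B],e_C\rangle$ are totally antisymmetric, and (2.1) says
$$f_{abc}=f_{ab\alpha}=f_{ab\dot\alpha}=f_{a\alpha\dot\alpha}=0. \tag{2.2}$$

### Action

The canonical variables, including the ghosts, are listed in table 1.

| $z$ | $X^i$ | $p_i$ | $C^a$ | $\mathcal P_a$ | $c^\pm$ | $b_\pm$ |
|---|---|---|---|---|---|---|
| ghost number | 0 | 0 | 1 | −1 | 1 | −1 |
| weight | 0 | 1 | 0 | 1 | −1 | 2 |

*Table 1: Canonical variables. The derivative $\partial=\partial_\sigma$ has weight 1.*

Let $\mathcal V$ be the algebra of functions which are smooth in $X$ and polynomial in the other $z$'s and in all $\sigma$-derivatives. We write Poisson brackets as $\{\int e^{\lambda\sigma}a,a'\}=e^{\lambda\sigma}\{a,a'\}_\lambda$. For even arguments,
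$$\{a',a\}_\lambda=-\{a,a'\}_{-\lambda-\partial},\qquad \{\partial a,a'\}_\lambda=-\lambda\{a,a'\}_\lambda .$$
The basic brackets are $\{p_i,X^j\}_\lambda=\delta_i^j$, $\{\mathcal P_a,C^b\}_\lambda=\delta_a^b$ and $\{b_\pm,c^\pm\}_\lambda=1$.

The currents $J_{v+\theta}=v^ip_i+\theta_i\partial X^i$ obey [14]
$$\{J_e,\varphi(X)\}_\lambda=\rho(e)\varphi,\qquad \{J_e,J_{e'}\}_\lambda=J_{[e,e']}+\lambda\langle e,e'\rangle . \tag{2.3}$$
Changes of patch and of the frame $k_a$ act canonically. The latter shift $J_e$ by terms $C\mathcal P$, so $J_e$ is globally defined modulo $\mathcal P$. The $J_A=J_{e_A}$ can replace $p_i$ and $\partial X^i$ as free generators. We put $\mathbf J=J^Ae_A$, so that $p_i\partial X^i=\frac12\langle\mathbf J,\mathbf J\rangle$.

The classical action is
$$S_0=\int d\tau\,d\sigma\,\big(p_i\dot X^i-A^aJ_a-N^+T_+-N^-T_-\big), \tag{2.4}$$
where $T_+=\frac12J^\alpha J_\alpha$ and $T_-=p_i\partial X^i-T_+$. The multipliers $N^+>N^-$ describe the conformal class of the world-sheet metric. The regular models of [1] are those with $K=\mathrm{span}(dD_a)$ described in appendix A.

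### BRST charge

Since $K$ is an isotropic Lie algebroid, the charge
$$\Omega_K=\int\big(C^aJ_a-\tfrac12f_{ab}{}^cC^aC^b\mathcal P_c\big)$$
is nilpotent. Put $Q_K=\{\Omega_K,\cdot\}$. We introduce covariantized currents, similar to the covariantized momenta of [15],
$$\hat J_\alpha=J_\alpha+f_{a\alpha}{}^bC^a\mathcal P_b .$$
The added term is the unique $C\mathcal P$ term which cancels $J_b$ in $Q_KJ_\alpha$. Hence $\hat J_\alpha$ transforms like $e_\alpha$ under changes of frame.

By (2.2),
$$Q_K\hat J_\alpha=C^af_{a\alpha}{}^\gamma\hat J_\gamma+R_\alpha^c(X,C)\,\mathcal P_c .$$
The coefficient of $J_c$ in $Q_K^2\hat J_\alpha=0$ is $R^c_\alpha$, so $R^c_\alpha=0$. As $f_{a\alpha\gamma}$ is antisymmetric, $\hat T_+=\frac12\hat J^\alpha\hat J_\alpha$ is $Q_K$-invariant.

The bracket $\{\hat J_\alpha,\hat J_\gamma\}_\lambda$ equals $\lambda\eta_{\alpha\gamma}$ plus a term antisymmetric in $\alpha,\gamma$. The latter drops out of $\{\hat T_+,\hat T_+\}_\lambda$, which is therefore $(\partial+2\lambda)\hat T_+$. The density $T=p_i\partial X^i+\partial C^a\mathcal P_a$ generates the reparametrizations of $\sigma$. It commutes with $\Omega_K$ and obeys $\{T,\hat T_+\}_\lambda=(\partial+2\lambda)\hat T_+$.

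Thus $\hat T_+$ and $\hat T_-=T-\hat T_+$ generate two commuting Witt algebras which commute with $\Omega_K$, and
$$\Omega=\int\omega=\Omega_K+\sum_\pm\int\big(c^\pm\hat T_\pm+c^\pm\partial c^\pm\,b_\pm\big) \tag{2.5}$$
is nilpotent. We write $Q=\{\Omega,\cdot\}$.

### Master action

We use the standard master action of the Hamiltonian formalism [11, 16]. Each $z$ gets a partner $\kappa z$ whose ghost number is lower by one. Here $\kappa C^a=A^a$ and $\kappa c^\pm=N^\pm$. The other partners, together with $\mathcal P_a$ and $b_\pm$, are the antifields. Extend $\kappa$ to an odd derivation with $\kappa^2=0$ which commutes with $\partial_\tau$ and $\partial$. Then
$$S=\int d\tau\,d\sigma\,\big(p_i\dot X^i+\dot C^a\mathcal P_a+\dot c^+b_++\dot c^-b_--\kappa\omega\big). \tag{2.6}$$
For $F=\int d\sigma\,w$ put $F^\sharp=(-)^{\mathrm{gh}F}\int d\tau\,d\sigma\,\kappa w$. With a suitable sign convention for the antibracket, and with $s=(S,\cdot)$, one has [11, 16]
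$$sz=Qz,\qquad s\kappa+\kappa s=\partial_\tau,\qquad sF^\sharp=(QF)^\sharp,\qquad (F_1^\sharp,F_2^\sharp)=\{F_1,F_2\}^\sharp . \tag{2.7}$$

Local functions are smooth in $X$, $N^\pm$ and $(\tau,\sigma)\in\mathbb R^2$, and polynomial in everything else. We want the cohomology $H^g(s|d)$ of $s$ on local functionals of ghost number $g$.

We also want all consistent deformations [17]. These are the series $S_t=S+tS_1+t^2S_2+\dots$ of local functionals of ghost number 0 with $(S_t,S_t)=0$. Two of them are equivalent if they are related by $\exp(\Xi_t,\cdot)$, where $\Xi_t=O(t)$ is local and has ghost number $-1$.

## 3 Contracting homotopies

The reduction has three steps:

1. The coordinates, the $\tau$-derivatives and the $\kappa z$ are removed.
2. The constraints $J_a$ and the currents $J^a$ are removed.
3. Everything with a nonzero chiral weight is removed.

Contractions constructed in a patch suffice. Indeed, $M$ is a finite union of open sets, each of which is a disjoint union of patches. Our complexes admit partitions of unity on $M$, so the Mayer–Vietoris sequence applies.

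### First step

Let $\beta=\partial/\partial c^++\partial/\partial c^-$ and $\Theta^\pm=\partial c^\pm$. From (2.5),
$$Q\beta+\beta Q=\partial , \tag{3.1}$$
and the anticommutator of $Q$ with $\partial/\partial\Theta^++\partial/\partial\Theta^-$ is the weight operator. Since $\beta$ anticommutes with $\kappa$, (3.1) also holds with $s$ in place of $Q$.

By the algebraic Poincaré lemma [18], the cohomology of $d$ on local forms is $\mathbb R$ in form degree 0 and $H^1(M,\mathbb R)=0$ in form degree 1. Hence taking the 2-form part identifies $H^{g+2}(s+d)$, modulo constants, with $H^g(s|d)$.

Let $d_0$ be the part of $d$ acting on explicit coordinates, and let $\mathcal U=d\tau\,\kappa+d\sigma\,\beta$. Equations (2.7) and (3.1) give
$$s+d=e^{\mathcal U}(s+d_0)e^{-\mathcal U}.$$
The ordinary Poincaré lemma then removes the coordinates and their differentials.

Next,
$$s\,\partial_\tau^n\partial^m\kappa z=\partial_\tau^{n+1}\partial^mz+(\text{terms with at most } n\ \tau\text{-derivatives}).$$
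So the $\partial_\tau^n\partial^m\kappa z$ and their $s$-variations are trivial pairs. The remaining variables generate $\mathcal V$, on which $s=Q$. Finally, only the weight zero part $\mathcal V_0$ contributes, because the weight operator is an anticommutator with $Q$. We conclude that
$$\phi\mapsto\int d\tau\,d\sigma\,\kappa\beta\phi\quad\text{induces}\quad H^{g+2}(\mathcal V_0/\mathbb R)\cong H^g(s|d). \tag{3.2}$$

### Second step

Let $\xi=C^ak_a+c^-\mathbf J+(c^+-c^-)J^\alpha e_\alpha$. Up to terms containing $\mathcal P$ or its derivatives, (2.3) and (2.5) give
$$\begin{aligned}
&Q\varphi(X)=\rho(\xi)\varphi,\qquad QJ_A=\partial\xi_A-f_{ABC}\,\xi^BJ^C,\qquad Q\mathcal P_a=J_a,\\
&QC^c=-\tfrac12f_{ab}{}^cC^aC^b+c^-\partial C^c+(c^+-c^-)J^\alpha f_{a\alpha}{}^cC^a,\qquad Qc^\pm=c^\pm\Theta^\pm .
\end{aligned}\tag{3.3}$$
In particular $QJ^a-\partial C^a$ contains no differentiated $C$, and the omitted $\mathcal P$ terms do not change this.

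Let $u$ run over the $\partial^m\mathcal P_a$ and $\partial^mJ^a$. The $Qu$ can replace $J_a,\partial C^a,\partial J_a,\partial^2C^a,\dots$ as generators, since the substitution is triangular in this order.

Let $\mathcal I$ be the ideal generated by the $u$ and $Qu$. It is globally defined and $Q$-stable. On $\mathcal I^k/\mathcal I^{k+1}$ the anticommutator of $Q$ with $\sum u\,\partial/\partial(Qu)$ is multiplication by $k$. The filtration by powers of $\mathcal I$ is finite in each weight. This is because the $u$ have positive weight, while only the odd variables $c^\pm$ have negative weight. Hence $\mathcal I$ is acyclic, and we may pass to $\bar{\mathcal V}=\mathcal V/\mathcal I$.

The algebra $\bar{\mathcal V}$ is freely generated by $X$, by the undifferentiated $C^a$, and by $J^\alpha,J^{\dot\alpha},c^\pm,b_\pm$ and their derivatives. In it the nonzero components of $\xi$ are
$$\xi^a=C^a,\qquad \xi^\alpha=c^+J^\alpha,\qquad \xi^{\dot\alpha}=c^-J^{\dot\alpha},$$
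and $QJ^a=0$ reads $\partial C^a=f_{BC}{}^a\xi^BJ^C$. Insert this into (3.3) and use (2.2). With $Y^\pm=c^\pm\partial^2c^\pm$ one obtains
$$Q\varphi=\rho(\xi)\varphi,\qquad Q\xi^A=-\tfrac12f_{BC}{}^A\xi^B\xi^C,\qquad Q\Theta^\pm=Y^\pm,\qquad QY^\pm=0 . \tag{3.4}$$
So $X,\xi^A,\Theta^\pm,Y^\pm$ generate a subcomplex $\mathcal C\subset\bar{\mathcal V}_0$.

### Third step

Let $L$ be the anticommutator of $Q$ with $\partial/\partial\Theta^+$ on $\bar{\mathcal V}$. Only generators of weight at most 2 occur in $\bar{\mathcal V}_0$. On these,
$$L\,\partial^mc^+=(m-1)\partial^mc^+,\quad LJ^\alpha=J^\alpha,\quad Lb_+=2b_+,$$
$$L\,\partial J^\alpha=2\partial J^\alpha+O(J^2),\quad L\,\partial J^{\dot\alpha}=O(J^2),$$
and $L$ vanishes on the others. Here $O(J^2)$ is quadratic in undifferentiated currents.

Thus $L$ is $C^\infty(M)$-linear and triangular on the monomials of $\bar{\mathcal V}_0$. Its diagonal entry is the weight carried by $c^+,J^\alpha,b_+$ and their derivatives. This vanishes only if these factors combine to $1$, $\xi^\alpha$ or $Y^+$, possibly times $\Theta^+$. The same then holds for the other chirality, because the total weight is zero.

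These monomials span $\mathcal C$, so $L$ is invertible on $\bar{\mathcal V}_0/\mathcal C$. Since $\partial/\partial\Theta^+$ preserves $\mathcal C$, this quotient is acyclic.

The second and third steps apply equally to the subcomplex $\mathcal V'\subset\mathcal V$ of functions independent of $b_\pm$ and their derivatives. Hence the natural maps give
$$H(\mathcal V'_0)\cong H(\mathcal V_0)\cong H(\mathcal C). \tag{3.5}$$

## 4 Result

Let $\mathcal A$ be the algebra generated by $X$ and the $\xi^A$. As $\xi^\alpha\xi^\gamma=\xi^{\dot\alpha}\xi^{\dot\gamma}=0$,
$$\mathcal A=\bigoplus_{i,j\in\{0,1\}}\mathcal A^{ij},\qquad \mathcal A^{ij}=\Gamma\big(\Lambda K^*\otimes(V_+^*)^{\otimes i}\otimes(V_-^*)^{\otimes j}\big).$$
Invariantly, $\mathcal A$ consists of the forms on $K^\perp$, evaluated on at most one argument from $W_+$, at most one from $W_-$, and any number from $K$. The differential (3.4) is Cartan's formula
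$$\begin{aligned}
(Qa)(w_0,\dots,w_k)={}&\sum_i(-)^i\rho(w_i)\,a(\dots\widehat{w_i}\dots)\\
&+\sum_{i<j}(-)^{i+j}a([w_i,w_j],\dots\widehat{w_i}\dots\widehat{w_j}\dots).
\end{aligned}\tag{4.1}$$

This differential never lowers $i$ or $j$. For $m,n\in\{0,1,3\}$ we may therefore define a subquotient complex $\mathcal A_{mn}$ as follows. For $m=0$ we keep both values of $i$, for $m=1$ only $i=1$, and for $m=3$ only $i=0$. The label $n$ restricts $j$ in the same way.

**The cohomology.** *For every background and every ghost number $g$,*
$$H^g(s|d)\;\cong\bigoplus_{m,n\in\{0,1,3\}}H^{g+2-m-n}(\mathcal A_{mn}), \tag{4.2}$$
*where the constants are divided out for $g=-2$. In $\mathcal C$ the classes are represented by $\vartheta^+_m\vartheta^-_n\,a$, with $a$ a cocycle of $\mathcal A_{mn}$ and $\vartheta^\pm_0=1$, $\vartheta^\pm_1=\Theta^\pm$, $\vartheta^\pm_3=\Theta^\pm Y^\pm$.*

By (3.2) and (3.5) it only remains to compute $H(\mathcal C)$. Let $\mathcal M$ be the subcomplex generated by $\mathcal A,\Theta^-,Y^-$, and let $\mathcal M_+$ be its ideal generated by the $\xi^\alpha$. Because $Y^+\xi^\alpha=(Y^+)^2=0$, the total degree in $\Theta^+$ and $Y^+$ splits $\mathcal C$ into three subcomplexes:
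$$\mathcal M,\qquad \Theta^+\mathcal M\oplus Y^+(\mathcal M/\mathcal M_+),\qquad \Theta^+Y^+(\mathcal M/\mathcal M_+).$$
The middle one contains the subcomplex $\Theta^+\mathcal M_+$. The quotient by it is contracted by $\Theta^+\partial/\partial Y^+$. This gives the three values of $m$. Repeating the argument for $\Theta^-$ and $Y^-$ proves (4.2).

## 5 Deformations to all orders

We call a triple $(W_{t+},\zeta_+,\zeta_-)$ *admissible* if the following holds. First, $W_{t+}$ is a formal deformation of $W_+$ satisfying (2.1) over $\mathbb R[[t]]$, so that $K_t$ is a formal deformation of $K$. Second, the background charges $\zeta_\pm\in t\,\Gamma(W_{t\pm}/K_t)$ obey
$$\langle\zeta_\pm,\zeta_\pm\rangle=0,\qquad [\zeta_\pm,\Gamma(W_{t+})]\subset\Gamma(W_{t+}). \tag{5.1}$$

**The classification.**

*(i) Every consistent deformation of $S$ is equivalent to one of the form (2.6), with a deformed charge $\Omega_t$. Up to a shift of $A^a$, its classical action is*
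$$S_0[W_{t+}]-\int d\tau\,d\sigma\,\big(N^+\partial J_{\zeta_+}+N^-\partial J_{\zeta_-}\big) \tag{5.2}$$
*for an admissible triple.*

*(ii) Every admissible triple occurs.*

*(iii) Two deformations are equivalent if and only if their triples are related by $\exp\mathcal L_e$ with $e\in t\,\Gamma(E)[[t]]$.*

*The same statements hold modulo any power of $t$.*

We prove (i) here, and (ii) and (iii) in appendix B.

### Normal form

Let $\mathfrak h$ be the space of functionals $F=\int d\sigma\,w$ with $w\in\mathcal V'$ of weight 1 and $\beta F=0$. It is closed under the Poisson bracket, of which $\beta$ is a derivation. By (3.1) it is also closed under $Q$.

We claim that $\phi\mapsto\int\beta\phi$ is a quasi-isomorphism from $\mathcal V'_0/\mathbb R$ to $\mathfrak h$, that is, an isomorphism in cohomology. Note that $\beta a=0$ implies $a=\beta(c^-a)$.

(a) *The map is onto.* If $\int w\in\mathfrak h$, then $\beta w=\partial v$. Now $\beta v$ has nonzero weight and is annihilated by $\partial$, so it vanishes. Hence $w-\partial(c^-v)$ is $\beta$-closed. It equals $\beta\phi$ with $\phi=c^-(w-\partial(c^-v))$.

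(b) *Its kernel consists of the elements $\beta\psi+Q\beta\chi$.* These lie in the kernel by (3.1). Conversely, if $\beta\phi=\partial v$, then as in (a) $\phi-\partial(c^-v)$ is $\beta$-closed. Equation (3.1) gives the stated form, with $\chi=c^-v$.

(c) *The kernel is acyclic modulo constants.* If $Q(\beta\psi+Q\beta\chi)$ is constant, applying $\beta$ gives $\partial\beta\psi=0$. So $\beta\psi$ is constant.

This proves the claim. Together with (2.7), (3.2) and (3.5), it shows that $F\mapsto F^\sharp$ is a quasi-isomorphism of differential graded Lie algebras from $\mathfrak h$ to all local functionals.

By the Goldman–Millson theorem [19], such a map induces a bijection between gauge equivalence classes of solutions of the Maurer–Cartan equation, with coefficients in $t\mathbb R[[t]]$ or $t\mathbb R[t]/t^n$. It therefore suffices to classify the nilpotent charges
$$\Omega_t\in\Omega+t\,\mathfrak h[[t]]$$
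of ghost number 1, modulo canonical transformations with generators in $t\,\mathfrak h[[t]]$.

### The constraints

Any $\Omega_t$ of this form, nilpotent or not, reads after integration by parts
$$\Omega_t=\int\Big(C^aJ_{k_a(t)}+\sum_\pm\big(c^\pm T_\pm(t)+c^\pm\partial c^\pm b_\pm\big)\Big)+(\text{terms containing }\mathcal P). \tag{5.3}$$
The coefficient of $C^a$ is a current because it has weight 1. The $k_a(t)$ span a deformation $K_t$ of $K$. The $T_\pm(t)$ have weight 2, so they can be written uniquely as
$$T_\pm(t)=q(\Pi_\pm)+\partial J_{\zeta_\pm},\qquad q(\Pi)=\tfrac12\langle\mathbf J,\Pi\mathbf J\rangle,$$
with symmetric endomorphisms $\Pi_\pm$ of $E$ and $\zeta_\pm=O(t)$. At $t=0$, $\Pi_+$ is the orthogonal projector onto $V_+$. The condition $\beta(\Omega_t-\Omega)=0$ gives $\Pi_++\Pi_-=1$.

Let $\mathcal J_t\subset\mathcal V'[[t]]$ be the ideal generated by $\mathcal P_a$, $J_{k_a(t)}$ and their derivatives. We write $\approx$ for equality modulo $\mathcal J_t$. Every contribution of the $\mathcal P$ terms in (5.3) to $\{\Omega_t,\Omega_t\}$ contains a generator of $\mathcal J_t$. The other contributions are bilinear in the ghosts. Therefore $\{\Omega_t,\Omega_t\}$ has an integrand in $\mathcal J_t$ if and only if, for all $k,k'\in\Gamma(K_t)$,
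$$\begin{aligned}
&\{J_k,J_{k'}\}_\lambda\approx0, &&\{J_k,T_\pm\}_\lambda\approx0,\\
&\{T_\pm,T_\pm\}_\lambda\approx(\partial+2\lambda)T_\pm, &&\{T_+,T_-\}_\lambda\approx0 .
\end{aligned}\tag{5.4}$$

### Solution of (5.4)

Note that $q(\Pi)+\partial J_\zeta\approx0$ means that $\zeta\in\Gamma(K_t)$ and that $\langle\cdot,\Pi\,\cdot\rangle$ vanishes on $K_t^\perp\times K_t^\perp$.

By (2.3), the first relation says that $K_t$ is isotropic and involutive.

For the second relation we use
$$\{J_e,q(\Pi)+\partial J_\zeta\}_\lambda=q(\mathcal L_e\Pi)+\lambda J_{\Pi e}+(\partial+\lambda)\big(J_{[e,\zeta]}+\lambda\langle e,\zeta\rangle\big). \tag{5.5}$$
Comparing powers of $\lambda$ shows that it is equivalent to
$$\zeta_\pm\in\Gamma(K_t^\perp),\qquad [k,\zeta_\pm]\in\Gamma(K_t),\qquad \Pi_\pm K_t\subset K_t,\qquad \mathcal L_k\bar\Pi_\pm=0, \tag{5.6}$$
where $\bar\Pi_\pm$ is the endomorphism induced on $K_t^\perp/K_t$. In particular $\mathcal L_{\zeta_\pm}$ acts on this quotient.

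In the third relation we drop the label $\pm$. From (2.3) and (5.5),
$$\{T,T\}_\lambda=(\partial+2\lambda)\Big(q(\Pi^2-\mathcal L_\zeta\Pi)+\partial J_{\Pi\zeta}-\tfrac12\lambda(\partial+\lambda)\langle\zeta,\zeta\rangle\Big).$$
So the third relation is equivalent to
$$\langle\zeta,\zeta\rangle=0,\qquad \Pi\zeta-\zeta\in\Gamma(K_t),\qquad \mathcal L_\zeta\bar\Pi=\bar\Pi^2-\bar\Pi . \tag{5.7}$$

The last equation implies that $R=\bar\Pi^2-\bar\Pi$ obeys
$$\mathcal L_\zeta R=R\,(2\bar\Pi-1).$$
Here $2\bar\Pi-1$ is invertible and $\zeta=O(t)$. Hence $R=O(t^n)$ implies $R=O(t^{n+1})$, and so $R=0$.

The $\bar\Pi_\pm$ are thus complementary orthogonal projectors. Define $W_{t\pm}/K_t$ to be their images. Then (5.6) and (5.7) say exactly that $(W_{t+},\zeta_+,\zeta_-)$ is admissible.

The fourth relation imposes nothing more. One has
$$\begin{aligned}
\{T_+,T_-\}_\lambda={}&(\partial+2\lambda)q(\Pi_+\Pi_-)-(\partial+\lambda)q(\mathcal L_{\zeta_-}\Pi_+)-\lambda q(\mathcal L_{\zeta_+}\Pi_-)\\
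&+(\partial+\lambda)^2J_{\Pi_+\zeta_-}-\lambda^2J_{\Pi_-\zeta_+}\\
&-\lambda(\partial+\lambda)\big(J_{[\zeta_+,\zeta_-]}+\lambda\langle\zeta_+,\zeta_-\rangle\big).
\end{aligned}$$
For an admissible triple the first two lines are $\approx0$. So is the third, because $\langle\zeta_+,\zeta_-\rangle=0$ and $[\zeta_+,\zeta_-]=-[\zeta_-,\zeta_+]$ lies in $W_{t-}\cap W_{t+}=K_t$.

Hence (5.4) holds if and only if the constraints come from an admissible triple. This proves (i).

## 6 Discussion of the results

By (4.2), the cohomology lies in the range $-2\le g\le r+4$. We spell out the cases $g\le1$. For their physical interpretation see [1, 20].

### $g=-2$: Conservation laws of second order

Only $H^0(\mathcal A_{00})/\mathbb R$ contributes. It consists of the functions $\varphi$ with $d\varphi\in\Gamma(K)$, modulo constants. In the abelian models these are locally the functions of the $D_a$, so the family found in [1] is locally complete in the regular case.

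### $g=-1$: Rigid symmetries

Only $H^1(\mathcal A_{00})$ contributes. An element of degree 1 has the form $\langle e,\cdot\rangle$ with $e\in\Gamma(E/K)$. By (4.1) its differential takes the value $-\langle[e,w_+],w_-\rangle$ on $w_\pm\in\Gamma(W_\pm)$. Hence
$$H^{-1}(s|d)\cong\frac{\{e\in\Gamma(E):\ [e,\Gamma(W_+)]\subset\Gamma(W_+)\}}{\Gamma(K)+dC^\infty(M)} .$$
This single condition extends the generalized Killing vector equations of [1] to all our models.

### $g=0$: Deformations

Here we get
$$H^2(\mathcal A_{00})\oplus H^1(\mathcal A_{10})\oplus H^1(\mathcal A_{01}).$$
The first summand deforms $W_+$. The other two consist of the symmetries lying in $W_\pm/K$. They are the first order background charges and correspond to the solutions $W^0_{7\pm}$ of [1]. For $K=0$, the null condition in (5.1) is the one found in [4].

For an abelian model, in coordinates $(x^m,y_a=D_a)$, the bundle $K_t$ has a frame
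$$k_a=dy_a+\pi_{ab}\,\partial/\partial y_b+v_a^m\partial_m+\theta_{am}dx^m .$$
If $v_a=\theta_a=0$, isotropy and involutivity say that $\pi$ is a Poisson structure on the space of the $y_a$. One then obtains a Poisson sigma model coupled to matter. The $v_a$ and $\theta_a$ describe gaugings of the matter sector.

### $g=1$: Candidate anomalies

These are given by
$$H^3(\mathcal A_{00})\oplus H^2(\mathcal A_{10})\oplus H^2(\mathcal A_{01})\oplus H^0(\mathcal A_{30})\oplus H^0(\mathcal A_{03}).$$
The first summand contains the gauge anomalies. The next two contain the matter dependent conformal anomalies and the mixed ones. The last two are represented by $\varphi\,\Theta^\pm Y^\pm$ with $d\varphi\in\Gamma(W_\pm)$. For constant $\varphi$ they are the two central charges.

## 7 Examples

### Compact semisimple gauge groups

Suppose that $K$ has a global frame $k_a$ spanning a semisimple Lie algebra $\mathfrak g$. Suppose also that the $\mathcal L_{k_a}$ integrate to an action of a compact connected group.

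An example is the Lagrangian $\frac12G_{mn}Dx^m\wedge*Dx^n+y_aF^a$ with an invariant metric $G_{mn}(x,y)$. It is the type used for the nonabelian D-strings in appendix C of [1]. There $W_+$ is spanned by
$$k_a=dy_a+v_a+f_{ab}{}^cy_c\,\partial/\partial y_b\qquad\text{and}\qquad \partial_m+G_{mn}\big(dx^n-v_a^n\,\partial/\partial y_a\big).$$

Let $\mathcal B_{mn}\subset\mathcal A_{mn}$ be the subcomplex of invariant elements independent of $C^a$. It has at most three terms. Then
$$H(\mathcal A_{mn})\cong H(\mathfrak g)\otimes H(\mathcal B_{mn}). \tag{7.1}$$

This follows by Chevalley's transgression argument [21]. Choose $V_\pm$ invariant. By (3.4) the curvature of $C^c$ is $\mathcal F^c=-f_{\alpha\dot\alpha}{}^c\xi^\alpha\xi^{\dot\alpha}$, so $\mathcal F^a\mathcal F^b=0$. The primitive invariant polynomials of $\mathfrak g$ have degree at least 2. Their Chern–Simons forms are therefore cocycles of $\mathcal A$.

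Multiplication by these cocycles defines a chain map $H(\mathfrak g)\otimes\mathcal B_{mn}\to\mathcal A_{mn}$. Filter both sides by $i+j$. On the first page the map is the standard isomorphism $H(\mathfrak g)\otimes\mathcal N^{\mathfrak g}\cong H(\mathfrak g,\mathcal N)$ for a smooth module $\mathcal N$ of a compact connected group. This proves (7.1).

As $H^1(\mathfrak g)=H^2(\mathfrak g)=0$, the only candidate anomalies involving $H(\mathfrak g)$ in positive degree are $H^3(\mathfrak g)\otimes H^0(\mathcal B_{00})$. They are the usual nonabelian anomalies, multiplied by functions $\varphi$ with $d\varphi\in\Gamma(K)$.

### The flat D-string

Take the models of section 7 of [1], with $y=D$ ranging over an interval. They have $G_{mn}=g(y)\eta_{mn}$ and $B_{mn}=B_{mn}(y)$. A prime denotes $\partial/\partial y$, and indices are lowered with $G$.

It was shown in [1] that every $y$-dependent Lorentz transformation $h=\Lambda(y)x$ can be gauged at first order. The deformation, called $W_6^0$ there, substitutes $\partial_\mu x-tA_\mu h$ for $\partial_\mu x$ in the $G$ term. Assume that $\Lambda(y)$ vanishes nowhere.

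*This deformation extends to second order if and only if it extends to all orders, and this happens if and only if*
$$\Lambda(y)=f(y)\,\Lambda_0\ \text{ with constant }\Lambda_0,\qquad \mathcal L_hB'=0 . \tag{7.2}$$
Here $\mathcal L_h$ is taken at fixed $y$.

For a vector field $u=u^m(x,y)\partial_m$ put $\hat u=u^m(\partial_m+B_{mn}dx^n)$ and
$$k=dy+t\hat u,\qquad w_m^\pm=\partial_m+(B\pm G)_{mn}dx^n\mp t\,u_m\partial_y .$$
The bundles $\mathrm{span}(k,w^\pm_m)$ are orthogonal complements of each other and meet in $\mathrm{span}(k)$. Condition (2.1) reduces to $\langle[k,w_m^+],w_n^-\rangle=0$. By appendix A, the first order deformation above is given by $u=h$.

Let $h$ be Killing at each fixed $y$, and let $\nu(x,y)$ be any function. The definition of the bracket gives
$$\begin{aligned}
\langle[\hat h+\nu\,dy,w_m^+],w_n^-\rangle=t\big[&u_nG_{ml}h'^l-u_mG_{nl}h'^l\\
&+u_m(h^lB'_{ln}-\partial_n\nu)+u_n(h^lB'_{lm}-\partial_m\nu)\big].
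\end{aligned}\tag{7.3}$$

*Necessity.* Let $O_{mn}$ be the square bracket in (7.3) for $u=h$ and $\nu=0$. Since $\mathcal L_{dy}=0$, second order corrections of the $w_m^\pm$ do not enter at order $t^2$. A correction $t^2e$ of $k$ has no $\partial_y$ component, because $k$ must stay null. It therefore contributes a term of the form $\partial_na_m+\partial_m\tilde a_n$. By section 5, an extension to second order requires $O_{mn}$ to be of this form.

The antisymmetric part of $O$ is the 2-form $\chi=(\Lambda'x)^\flat\wedge(\Lambda x)^\flat$, which must then be closed at fixed $y$. It obeys $\iota_x\chi=0$ and $\mathcal L_x\chi=4\chi$ for the Euler vector field $x$. Hence $\chi=0$, and $\Lambda'x$ is parallel to $\Lambda x$ whenever $\Lambda x\neq0$.

Since $\Lambda$ has rank at least 2, the factor of proportionality is independent of $x$. To see this, compare $x_1$, $x_2$ and $x_1+x_2$ for independent $\Lambda x_1,\Lambda x_2$. This gives the first condition in (7.2).

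The symmetric part $\Sigma$ of $O$ must have vanishing linearized curvature. For constant vectors $v_1,v_2$, with directional derivatives $\partial_1,\partial_2$, one finds
$$\partial_1^2\Sigma(v_2,v_2)+\partial_2^2\Sigma(v_1,v_1)-2\partial_1\partial_2\Sigma(v_1,v_2)=6\,G(\Lambda v_1,v_2)\,(\mathcal L_hB')(v_1,v_2).$$
The first factor is a nonzero polynomial in $v_1,v_2$, so the second one vanishes.

*Sufficiency.* Let $h_0=\Lambda_0x$ and $\nu=\frac12B'(\Lambda_0x,x)$. Then (7.2) gives $\partial_n\nu=h_0^lB'_{ln}$. Choose
$$u=\frac{f\,h_0}{1+tf\nu}=h+O(t).$$
Now $k$ is proportional to $dy/f+t(\hat h_0+\nu\,dy)$. The closed form $dy/f$ acts trivially, and (7.3) vanishes for $h_0$. So (2.1) holds exactly, and section 5 provides the deformation to all orders.

For instance, suppose $\Lambda(y)$ rotates two orthogonal planes with frequencies whose ratio depends on $y$. The corresponding solution $W^0_6$ is a nontrivial first order deformation which has no second order extension.

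## 8 Conclusions

Our results for the backgrounds (2.1) are the following.

a) The BRST charge and the master action have the closed forms (2.5) and (2.6), for any Lie algebroid $K$ that occurs.

b) The local BRST cohomology is given at all ghost numbers by (4.2). This extends the result of [1] for regular models from abelian gauge fields to nonabelian, Poisson and general Dirac gaugings.

c) The consistent deformations are classified to all orders by the admissible triples. Every deformed action is equivalent to one of the form (5.2), and the only obstructions are those to solving the target space equations (2.1) and (5.1).

d) Obstructions do occur. Of the Lorentz gaugings of the flat D-string considered in section 7, exactly those satisfying (7.2) survive.

The deformations are formal power series, and we make no general claim about convergence. We have not computed the cohomology at a finite nonzero value of the background charges.

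## A The abelian models in first order form

The Lagrangians of [1] are
$$L_0=\tfrac12\sqrt\gamma\,\gamma^{\mu\nu}G_{MN}\partial_\mu X^M\partial_\nu X^N+\tfrac12\epsilon^{\mu\nu}\big(B_{MN}\partial_\mu X^M\partial_\nu X^N+D_aF^a_{\mu\nu}\big).$$
We call such a model *regular* if the $dD_a$ are pointwise independent and $G$ is nondegenerate on the level sets of $D$, which we take to have positive dimension.

Use coordinates $(x^m,y_a=D_a)$ and the orientation $\epsilon^{\sigma\tau}=1$. Up to a total derivative, the last term in $L_0$ is $A^a_\sigma\dot y_a-A^a_\tau\partial y_a$. All other terms containing a derivative of $y_a$ can therefore be absorbed into $A^a_\mu$. Parametrize the conformal class of $\gamma_{\mu\nu}$ so that the $G$ term reads
$$\frac{G_{mn}(\dot x^m-N^+\partial x^m)(\dot x^n-N^-\partial x^n)}{N^+-N^-} .$$

Now introduce the $p_m$ as auxiliary fields, and identify $A_\sigma^a$ with the momentum of $y_a$. This gives a first order action with the constraints
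$$\partial y_a,\qquad \pm\tfrac14G^{mn}J^\pm_mJ^\pm_n,\qquad\text{where}\quad J_m^\pm=p_m+(B\pm G)_{mn}\partial x^n .$$
After a shift of $A^a_\tau$ it is (2.4), with
$$W_\pm=\mathrm{span}\big(dy_a,\ \partial_m+(B\pm G)_{mn}dx^n\big).$$

The constraints generate the gauge transformations of [1], up to a redefinition of the parameters and on-shell trivial terms. The conformal factor and the Weyl ghost form a trivial pair. The two master actions thus differ only by canonical transformations and generalized auxiliary fields. These change neither the local cohomology nor the deformation problem [11, 20, 22].

If $\partial_\mu x$ is replaced by $\partial_\mu x-tA_\mu h$ in the $G$ term, the same Legendre transformation gives the frames $k,w_m^\pm$ of section 7 with $u=h$.

## B Second part of the deformation analysis

We prove statements (ii) and (iii) of section 5 by adapting the usual existence and uniqueness argument for BRST charges [22].

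Fix an admissible triple. Let $\mathfrak i$ be the space of elements of $\mathfrak h[[t]]$ which have an integrand in $\mathcal J_t$.

Locally, $\mathcal V'[[t]]/\mathcal J_t$ is freely generated by $X$ and by the remaining currents and ghosts with their derivatives. By considering the highest derivative present, one sees that in this quotient $\partial$ can annihilate only functions of $X$. The same is true at $t=0$. For functionals of positive ghost number this has two consequences.

**(P1)** *If $F\in\mathfrak h[[t]]$ and $t^nF\in\mathfrak i$, then $F\in\mathfrak i$.*

Indeed, if $t^nw=\partial v$ in the quotient, then $v$ is divisible by $t^n$.

**(P2)** *If $F\in\mathfrak i$ and $QF=O(t)$, then $F=Q\Psi+O(t)$ for some $\Psi\in\mathfrak i$.*

To see this, apply steps (a)–(c) of section 5. The elements $v$ occurring there have nonzero weight or positive ghost number. So they lie in the ideal whenever $\partial v$ does. Step (a) then gives $F=\int\beta\phi$ with $\phi\in\mathcal J_t$. At $t=0$, steps (b) and (c) applied to $Q\phi$ give $Q(\phi-\beta\chi)=0$ with $\chi\in\mathcal J_0$.

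The ideal $\mathcal J_0$ is generated by the $\partial^m\mathcal P_a$ and their $Q$-variations. It is acyclic by the second step of section 3. Hence $\phi-\beta\chi=Q\phi'$ with $\phi'\in\mathcal J_0$. Lift $\phi'$ to $\mathcal J_t$ and take $\Psi=-\int\beta\phi'$. This proves (P2).

If the constraints of $\Omega_t$ come from the given triple, then (5.4) shows that $\{\Omega_t,\cdot\}$ and $\{\mathfrak i,\cdot\}$ preserve $\mathcal J_t$. They therefore preserve $\mathfrak i$. Adding an element of $t\,\mathfrak i$ to $\Omega_t$ does not change the triple.

### Existence

Choose an embedding $k_a\mapsto k_a(t)$ with image $K_t$, and lifts of $\zeta_\pm$ to $W_{t\pm}$. Let $\Pi_+(t)$ be the orthogonal projector onto a complement of $K_t$ in $W_{t+}$ which deforms $V_+$. Start from
$$\Omega_t=\Omega+\int\Big(C^aJ_{k_a(t)-k_a}+(c^+-c^-)\,q\big(\Pi_+(t)-\Pi_+(0)\big)+\sum_\pm c^\pm\partial J_{\zeta_\pm}\Big),$$
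where a connection on $K$ is used to define the currents globally. This lies in $\Omega+t\,\mathfrak h[[t]]$ and satisfies (5.4). Hence $\{\Omega_t,\Omega_t\}\in\mathfrak i$.

Suppose that $\{\Omega_t,\Omega_t\}=t^nF$ with $n\ge1$. Then $F\in\mathfrak i$ by (P1), and $QF=O(t)$ by the Jacobi identity. Take $\Psi$ from (P2). The charge $\Omega_t-\frac12t^n\Psi$ has the same triple and is nilpotent modulo $t^{n+1}$. Induction proves (ii).

### Uniqueness

Let $\Omega_t$ and $\Omega'_t$ be nilpotent and have the same triple. Their difference lies in $\mathfrak i$. If it equals $t^nF$, then $F\in\mathfrak i$ and $QF=O(t)$.

With $\Psi$ from (P2), the transformation $\exp\{t^n\Psi,\cdot\}$ changes $\Omega_t$ by an element of $t\,\mathfrak i$ whose leading term is $-t^nF$. By induction the two charges are equivalent.

### Canonical transformations

A generator of ghost number 0 in $t\,\mathfrak h[[t]]$ has the form $\Psi=\int J_e+(\text{terms containing }\mathcal P)$, and every $e\in t\,\Gamma(E)[[t]]$ occurs. The derivation $\{\Psi,\cdot\}$ preserves the ideal generated by the $\partial^m\mathcal P_a$. Modulo this ideal it acts as $\mathcal L_e$ on $X$ and on the currents, and it annihilates $c^\pm$ and $b_\pm$. It maps $C^a$ to an expression linear in the ghosts.

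In (5.3), the change of $C^a$ only alters the frame of $K_t$ and adds elements of $\mathcal J_t$ to $T_\pm$. So $\exp\{\Psi,\cdot\}$ transforms the triple by $\exp\mathcal L_e$. Together with uniqueness this proves (iii).

Stopping the inductions at a finite order gives the statements modulo a power of $t$.
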